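\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\D}{\mathrm D}

\title[Optimal size of data in a Keller--Segel system]{The Optimal Size of Initial Data for Global Existence in the Higher-Dimensional Keller--Segel System with a Slow Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K45, 35B44; Secondary 35B45, 92C17}
\keywords{Keller--Segel system, large relaxation time, critical spaces, global existence, finite-time blow-up}

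\begin{document}

\begin{abstract}
We consider
\[
u_t=\Delta u-\nabla\!\cdot(u\nabla v),\qquad \tau v_t=\Delta v+u
\]
in $\R^N$, $N\ge3$, with $u(0)\ge0$, $v(0)=0$ and large $\tau$. We prove that the smallest size of initial data producing finite-time blow-up is of exact order $\tau/\ln\tau$ in the critical Morrey and pseudomeasure norms, and of exact order $\tau/(\ln\tau)^{1-2/N}$ in $L^{N/2}$. This settles, for nonnegative data, the optimality question raised by Biler, Boritchev and Brandolese, whose sufficient condition for global existence was of order $\tau/(\ln\tau)^3$.

The governing quantity is
\[
\cK_\tau(u_0)=\sup_{t>0}\frac1\tau\int_{t/\tau}^t\|e^{s\Delta}u_0\|_{L^\infty}\,ds,
\]
and its critical value is $1$. Below this value, for data that are small at each single scale, a one-sided bound for $v_t$ and Moser iteration give global existence without symmetry. Just above it, we exhibit radial data whose signal develops a deep well. The well traps a fixed amount of mass for longer than the free energy permits.
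\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge3$ and $\tau>0$. This paper concerns the Cauchy problem
\begin{equation}\label{KS}
\left\{
\begin{aligned}
u_t&=\Delta u-\nabla\!\cdot(u\nabla v),&&x\in\R^N,\ t>0,\\
\tau v_t&=\Delta v+u,&&x\in\R^N,\ t>0,\\
u(\cdot,0)&=u_0,\qquad v(\cdot,0)=0,&&x\in\R^N,
\end{aligned}
\right.
\end{equation}
for a population $u$ attracted by its own signal $v$. When $\tau$ is large, the cells can disperse before the signal has built up, so larger populations should escape collapse. We ask how much larger. Since \eqref{KS} is invariant under $(u,v)\mapsto(\lambda^2u,v)(\lambda x,\lambda^2t)$, size is measured in scale-invariant norms. We use the Lorentz norms of $L^{N/2,q}$, together with
\[
\|f\|_{\PM}:=\operatorname*{ess\,sup}_{\xi}|\xi|^{N-2}|\widehat f(\xi)|,
\qquad
\|f\|_{\cB}:=\sup_{t>0}t\|e^{t\Delta}f\|_{L^\infty}.
\]
For $f\ge0$, the last is equivalent to the Morrey norm $\sup_{x,r}r^{2-N}\int_{B(x,r)}f$.

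Global existence for small data in Lebesgue spaces goes back to Corrias and Perthame \cite{CP}. Lemari\'e-Rieusset \cite{LR} reached the Morrey space, under a smallness condition independent of $\tau$, and recently treated a degenerate three-dimensional version in a Lorentz space \cite{LR2}. The gain from large $\tau$ was first seen in the plane. There Biler, Corrias and Dolbeault \cite{BCD} found self-similar solutions of mass at least $4\pi(\tau-1)/(e\ln\tau)$, and general data of mass $O(\tau^{1/2-\eta})$ were handled in \cite{BGK,CEM}.

For $N\ge3$, the closest work is that of Biler, Boritchev and Brandolese \cite{BBB1}. They obtained global solutions when
\begin{equation}\label{BBB}
\|u_0\|_{\PM}\le c\,\tau/(\ln\tau)^3,
\end{equation}
and for data of size $O(\sqrt\tau)$ in certain Besov spaces. They suggested that \eqref{BBB} is optimal up to a logarithmic factor. As evidence, they proved blow-up at size $O(\tau)$ for toy models with a modified nonlinearity \cite{BBB2}. For the Keller--Segel system itself, Winkler proved finite-time blow-up in balls \cite{W13} and in the whole space \cite{W20}; see Mizoguchi \cite{Miz} and Lin and Zhang \cite{LZ} for refined energy criteria. These results start from data of low free energy and do not track the dependence on $\tau$.

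We are not aware of any result that determines the optimal size for \eqref{KS} when $N\ge3$. Our first theorem does so. Let $\mathcal A$ be the class of nonnegative functions $u_0\not\equiv0$ that are smooth and bounded together with all their derivatives, and put
\[
\mathcal R_X(\tau):=\inf\{\|u_0\|_X:\ u_0\in\mathcal A,\ \text{the solution of \eqref{KS} blows up in finite time}\}.
\]

\begin{theorem}\label{thm:size}
Let $N\ge3$ and $1\le q\le\infty$. For all sufficiently large $\tau$,
\[
\mathcal R_{\cB}(\tau)\asymp\mathcal R_{\PM}(\tau)\asymp\frac{\tau}{\ln\tau},
\qquad
\mathcal R_{L^{N/2,q}}(\tau)\asymp\frac{\tau}{(\ln\tau)^{1-1/q}},
\]
with constants depending only on $N$ and $q$. In particular, $\mathcal R_{L^{N/2}}(\tau)\asymp\tau/(\ln\tau)^{1-2/N}$. Moreover,
\[
\liminf_{\tau\to\infty}\frac{\ln\tau}{\tau}\,\mathcal R_{\cB}(\tau)\ge1 .
\]
\end{theorem}

All these rates come from one criterion. Freely diffusing cells would produce the signal $(\tau-1)^{-1}\int_{t/\tau}^te^{s\Delta}u_0\,ds$. Accordingly, we set
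\[
\cK_\tau(u_0):=\sup_{t>0}\frac1\tau\int_{t/\tau}^t\|e^{s\Delta}u_0\|_{L^\infty}\,ds .
\]
Fix a smooth nonincreasing function $\phi$ with $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$.

\begin{theorem}\label{thm:crit}
Let $N\ge3$ and $0<\delta<1$.
\begin{enumerate}
\item[(i)] There is $\sigma_0=\sigma_0(N,\delta)>0$ with the following property. If $\tau\ge2$ and $u_0\in\mathcal A$ satisfies
\[
\cK_\tau(u_0)\le1-\delta,\qquad \|u_0\|_{\cB}\le\sigma_0\tau,
\]
then the solution is global, and for all $t>0$,
\[
0\le v\le\ln\frac4\delta,\qquad \|u(t)\|_{L^\infty}\le\frac8\delta\|e^{t\Delta}u_0\|_{L^\infty}.
\]
\item[(ii)] There is $n=n(N)$ such that, for all $\tau\ge\tau_0(N,\delta)$, the solution with
\begin{equation}\label{datum}
u_0(x)=\frac{(N-2)(1+\delta)\,n\tau}{\ln\tau}\,\frac{\phi(\tau^{-1/n}|x|)-\phi(|x|)}{|x|^2}
\end{equation}
blows up in finite time. This datum satisfies $\cK_\tau(u_0)\le1+2\delta$ and $\|u_0\|_{\cB}\le n\tau/\ln\tau$.
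\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
Part (ii) shows that the level $1$ in part (i) cannot be raised. It does not assert blow-up for every datum with $\cK_\tau>1$, and we do not determine the leading constants in Theorem~\ref{thm:size}. Unlike \cite{BBB1}, we consider only nonnegative densities and zero initial signal. Smoothness of $u_0$ is inessential in part (i); see Remark~\ref{rem:rough}.
\end{remark}

The proof of part (i) uses the classical variable $ue^{-v}$, whose equation contains $v_t$ as a potential. To bound $v_t$ from below uniformly in $\tau$, we use the function
\[
u+\frac\tau2|\nabla v|^2-(\tau-1)\Delta v .
\]
Jiang \cite{J} introduced it for the system with logistic damping, extending the case $\tau=1$ due to Winkler \cite{W10}. The resulting estimate allows Moser iteration, which shows that $ue^{-v}$ stays essentially below the supremum of the heat flow of $u_0$. Comparison with an ordinary differential equation then bounds $v$.

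Part (ii) is proved by contradiction. A quantitative version of Winkler's energy method \cite{W13} bounds the total dissipation of a global radial solution. Next, an identity for the cumulated density forces $v$ to reach a height of order $\ln\tau$ away from the origin. The main new step is a trapping inequality, which needs no regularity estimates. It shows that the mass enclosed by this well stays in a fixed ball for a long time. The signal then grows more than the dissipation bound allows.

Section~2 fixes the normalization and recalls standard facts. Section~3 contains the lower bound for $v_t$. Section~4 proves global existence. Section~5 proves blow-up and derives Theorem~\ref{thm:size}.

\section{Preliminaries}

We begin with local solvability. The following statement is standard. It follows from the contraction principle for the Duhamel formulas, parabolic regularity and the maximum principle.

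\begin{lemma}\label{lem:local}
For $u_0\in\mathcal A$, problem \eqref{KS} has a unique maximal solution on an interval $[0,T_{\max})$ that is smooth and bounded, with all its derivatives, on $\R^N\times[0,T]$ for each $T<T_{\max}$. It is positive for $t>0$, and it is radial if $u_0$ is. If $T_{\max}<\infty$, then $\limsup_{t\nearrow T_{\max}}\|u(t)\|_{L^\infty}=\infty$. If $u_0$ has compact support, then $u$ and $v$ are Schwartz functions of $x$, locally uniformly in $t$.
\end{lemma}

From now on $\tau\ge2$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$ and $\Gamma_t$ for the heat kernel, and we set
\[
\eps:=\frac1\tau,\qquad U:=\eps u,\qquad w:=Ue^{-v},\qquad \cL:=\partial_t-\eps\Delta .
\]
Then \eqref{KS} becomes
\begin{equation}\label{sys}
U_t=\nabla\!\cdot(e^v\nabla w),\qquad \cL v=U=we^v .
\end{equation}
Every comparison argument below involves bounded functions and bounded coefficients, so the maximum principle applies on unbounded domains.

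We also recall the usual conservation laws and the energy identity \cite{NSY}.

\begin{lemma}\label{lem:energy}
If $u_0\in\mathcal A$ has compact support and $m:=\int U_0$, then $\int U(t)=m$ and $\int v(t)=mt$. Moreover,
\[
F:=\int\Bigl(U\ln U-Uv+\frac\eps2|\nabla v|^2\Bigr),\qquad
\cD:=\int\bigl(U|\nabla\ln w|^2+v_t^2\bigr)
\]
satisfy $F(0)-F(t)=\int_0^t\cD$.
\end{lemma}

\section{A comparison function and a one-sided estimate}

In our normalization, the function of \cite{J} is
\[
Y:=U+\frac12|\nabla v|^2-(1-\eps)\Delta v .
\]
The next identity is the undamped form of \cite[Lemma~3.1]{J}.

\begin{lemma}\label{lem:Y}
We have
\begin{equation}\label{Y}
\cL Y=-\eps|\D^2v|^2-U\Delta v\le\frac N{4\eps}U^2 .
\end{equation}
\end{lemma}

\begin{proof}
The identity follows by combining
\begin{gather*}
\cL U=(1-\eps)\Delta U-\nabla U\cdot\nabla v-U\Delta v,\\
\cL\tfrac12|\nabla v|^2=\nabla U\cdot\nabla v-\eps|\D^2v|^2,\qquad \cL\Delta v=\Delta U .
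\end{gather*}
The inequality follows from $(\Delta v)^2\le N|\D^2v|^2$.
\end{proof}

This gives a pointwise bound of Aronson--B\'enilan type, uniformly in $\tau$.

\begin{proposition}\label{prop:AB}
If $v\le K$ and $tU\le1$ on $\R^N\times[0,T]$, then $v_t\ge-\beta/t$ there, where $\beta=\beta(N,K)>0$.
\end{proposition}

\begin{proof}
Duhamel's formula on $[t/2,t]$ gives $\|\nabla v(t)\|_\infty\le C(\eps t)^{-1/2}$. We also have $\|\Delta e^{\eps t\Delta/2}v(t/2)\|_\infty\le CK/(\eps t)$. Hence, by \eqref{Y},
\[
Y(t)\le e^{\eps t\Delta/2}Y(t/2)+\frac N{4\eps}\int_{t/2}^t\frac{ds}{s^2}\le\frac C{\eps t}.
\]
Since $(1-\eps)\Delta v\ge-Y$, we obtain $v_t\ge\eps\Delta v\ge-2C/t$.
\end{proof}

\section{The subcritical regime}

Throughout this section,
\[
K:=\ln\frac4\delta,\qquad h(t):=\|e^{t\Delta}U_0\|_\infty,\qquad \sigma:=\sup_{t>0}th(t)\le\tfrac12e^{-K}.
\]
Constants $C$ depend only on $N$ and $\delta$. The function $h$ is nonincreasing. The function $t^{N/2}h(t)$ is nondecreasing, because $t^{N/2}\Gamma_t$ is.

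We call the solution \emph{controlled on $[0,T]$} if
\[
v(\cdot,t)\le K,\qquad w(\cdot,t)\le2h(t)\qquad(0\le t\le T).
\]
In that case $U\le2e^Kh(t)\le1/t$, so Proposition~\ref{prop:AB} applies. In the next three lemmas the solution is assumed to be controlled on $[0,T]$.

\begin{lemma}\label{lem:moser}
Let $0<t_1\le T$ and $\lambda\ge0$. On $[t_1/2,t_1]$, put
\[
A:=(t/t_1)^\beta e^v,\qquad g:=\bigl((t/t_1)^{-\beta}w-\lambda\bigr)_+ .
\]
For $p>1$ and every smooth, rapidly decaying $\zeta$,
\begin{equation}\label{cacc}
\frac d{dt}\int Ag^p\zeta^2+\frac{2(p-1)}p\int A|\nabla g^{p/2}|^2\zeta^2
\le\int Ag^p\Bigl(\frac{2p}{p-1}|\nabla\zeta|^2+2\zeta\zeta_t\Bigr).
\end{equation}
If $\rho^2\le t_1/2$ and $Q_\rho:=B(x_0,\rho)\times(t_1-\rho^2,t_1)$, then
\begin{equation}\label{locmax}
g(x_0,t_1)^2\le C\rho^{-N-2}\iint_{Q_\rho}g^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $2^{-\beta}\le A\le e^K$, and $A_t\ge0$ by Proposition~\ref{prop:AB}. The function $f=U/A$ solves $(Af)_t=\nabla\!\cdot(A\nabla f)$, and $g=(f-\lambda)_+\le f$. Therefore
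\[
(Ag^p)_t=pg^{p-1}\nabla\!\cdot(A\nabla f)-A_tg^{p-1}(pf-g)\le pg^{p-1}\nabla\!\cdot(A\nabla f).
\]
Testing with $\zeta^2$ and using Young's inequality gives \eqref{cacc}.

The second assertion is Moser's iteration \cite{Mos}. Rescale to $\rho=1$, and let $\rho_j=\frac12+2^{-j-1}$ and $p_j=2(1+2/N)^j$. By \eqref{cacc} and the parabolic Sobolev inequality,
\[
\|g\|_{L^{p_{j+1}}(Q_{\rho_{j+1}})}\le(C4^j)^{1/p_j}\|g\|_{L^{p_j}(Q_{\rho_j})}.
\]
The product of these factors over $j\ge0$ converges, which proves \eqref{locmax}.
\end{proof}

Next we show that little mass is moved over distances large compared with $\sqrt t$.

\begin{lemma}\label{lem:mass}
For $0<s\le T$ and $r>0$,
\begin{align}
\|e^{r\Delta}(U(s)-U_0)\|_\infty&\le C\min\{1,s/r\}^{1/4}h(r),\label{massU}\\
\|e^{r\Delta}v(s)\|_\infty&\le C\sigma s/r .\label{massv}
\end{align}
\end{lemma}

\begin{proof}
Let $s\le r$ and $S:=\sup_{s'\le s}\|e^{r\Delta}U(s')\|_\infty\ge h(r)$. Center all heat kernels at an arbitrary point. Then $\int w(s')\Gamma_{r'}\le S$ whenever $s'\le s$ and $r'\ge r$.

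For $t_1\le s$, apply \eqref{cacc} with $\lambda=0$, $p=1+1/N$ and $\zeta^2=\Gamma_{2r}$. Since $|\nabla\zeta|^2\le Cr^{-1}\Gamma_{4r}$ and $h(t_1)\le(r/t_1)^{N/2}S$, we get
\[
\int_{t_1/2}^{t_1}\!\int w^{p-2}|\nabla w|^2\Gamma_{2r}\le Ch(t_1)^{p-1}S\le C(r/t_1)^{1/2}S^p .
\]
Jensen's inequality gives $\int w^{2-p}\Gamma_{2r}\le S^{2-p}$. By the Cauchy--Schwarz inequality,
\[
\int_{t_1/2}^{t_1}\!\int|\nabla w|\,\Gamma_{2r}\le C(rt_1)^{1/4}S .
\]
Sum this over $t_1=2^{-j}s$, $j\ge0$. Using \eqref{sys} and $|\nabla\Gamma_r|\le Cr^{-1/2}\Gamma_{2r}$, we find
\[
\|e^{r\Delta}(U(s')-U_0)\|_\infty\le C(s/r)^{1/4}S\qquad(s'\le s).
\]
If $s\le c_0r$ with $c_0$ small, this implies $S\le2h(r)$, and \eqref{massU} follows. If $s\ge c_0r$, then \eqref{massU} follows from $\|U(s)\|_\infty\le Ch(c_0r)\le Ch(r)$.

Finally, Duhamel's formula and \eqref{massU} give $\|e^{r\Delta}v(s)\|_\infty\le Csh(r)$, which implies \eqref{massv}.
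\end{proof}

By \eqref{massv}, the signal is small on average at the diffusive scale of the cells. This improves the bound for $w$.

\begin{lemma}\label{lem:sharp}
For every $\eta>0$ there is $\sigma_1=\sigma_1(N,\delta,\eta)>0$ such that $\sigma\le\sigma_1$ implies $w(\cdot,t)\le(1+\eta)h(t)$ on $[0,T]$.
\end{lemma}

\begin{proof}
Suppose not. After translation and scaling, there are solutions with $\tau_j\ge2$ and $\sigma_j\to0$, controlled on $[0,1]$, such that $W_j:=w_j/h_j(1)$ satisfies $W_j(0,1)>1+\eta$.

We have $0\le W_j\le2t^{-N/2}$. By \eqref{cacc} with $p=2$, the gradients $\nabla W_j$ are bounded in $L^2$ on compact subsets of $\R^N\times(0,1]$. By \eqref{massv}, the bounded functions $b_j:=e^{v_j}-1$ tend to zero in $L^2$ on such sets. Also,
\[
\partial_t\bigl((1+b_j)W_j\bigr)=\nabla\!\cdot\bigl((1+b_j)\nabla W_j\bigr).
\]
Thus the spatial mollification of $(1+b_j)W_j$ at a fixed scale $\ell$ is locally bounded in $H^1$ of space-time. Locally in $L^2$, it differs from $W_j$ by $O(\ell)+o(1)$. Hence a subsequence of $W_j$ converges locally in $L^2$ to a solution $W$ of the heat equation with $0\le W\le2t^{-N/2}$.

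For almost every $s$ and all $t\in(s,1]$, Fatou's lemma and \eqref{massU} give
\[
W(t)=e^{(t-s)\Delta}W(s)\le\Bigl(1+C\Bigl(\frac s{t-s}\Bigr)^{1/4}\Bigr)(t-s)^{-N/2}.
\]
Letting $s\to0$, we obtain $W\le t^{-N/2}$.

Choose $\rho^2\le1/2$ so small that $\lambda_0:=(1-\rho^2)^{-\beta-N/2}<1+\eta$. Then $(t^{-\beta}W_j-\lambda_0)_+\to0$ in $L^2(Q_\rho)$, where $Q_\rho$ has vertex $(0,1)$. Now \eqref{locmax} yields $\limsup_jW_j(0,1)\le\lambda_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(i)]
The solution is controlled on a short initial interval. Suppose it is controlled on $[0,T]$. Take $\eta=\delta/2$, and let $\sigma\le\sigma_0$ be small enough for Lemma~\ref{lem:sharp}.

Fix $t\in(0,T]$ and define, for $\eps t\le s\le t$,
\[
\bar v(s):=-\ln\Bigl(1-(1+\eta)\int_{\eps t}^sh\Bigr).
\]
Since $\int_{\eps t}^th\le1-\delta$, we have $0\le\bar v\le\ln(2/\delta)$. Moreover, $\bar v'=(1+\eta)he^{\bar v}$, so
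\[
\cL(v-\bar v)\le(1+\eta)h\,(e^v-e^{\bar v})\le2e^Kh\,(v-\bar v)_+ .
\]
The comparison principle and \eqref{massv} give
\[
v(t)\le\bar v(t)+\exp(2e^K)\,e^{\eps(1-\eps)t\Delta}v(\eps t)\le\ln\frac2\delta+C\sigma .
\]
For small $\sigma_0$, the right-hand side is less than $K$. Both inequalities defining control are therefore strict at time $T$. By continuity, the solution is controlled on all of $[0,T_{\max})$. Hence $U\le(8/\delta)h$, and $T_{\max}=\infty$ by Lemma~\ref{lem:local}.
\end{proof}

\begin{remark}\label{rem:rough}
If a nonnegative measure $u_0$ satisfies the two size conditions of part (i), so does $e^{\eta\Delta}u_0$ for every $\eta>0$. The bounds in part (i) and parabolic regularity make the corresponding solutions precompact in $C^\infty_{\rm loc}$ for $t>0$. Any limit as $\eta\to0$ is a global solution obeying the same bounds. By \eqref{massU} and \eqref{massv}, it attains the data $(u_0,0)$ in the sense of distributions.
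\end{remark}

\section{The supercritical regime}

Let $L:=\tau^{1/n}$ and $a:=(1+\delta)/\ln L$. With $r=|x|$, the datum \eqref{datum} reads
\[
U_0=(N-2)\,a\,r^{-2}\bigl(\phi(r/L)-\phi(r)\bigr).
\]
We fix the parameters
\begin{gather*}
K:=8N\ln L,\qquad \gamma:=e^{-K}=L^{-8N},\qquad \ell:=\tau^{-1/8},\\
R:=L^4,\qquad T_1:=L^5,\qquad T:=L^{17N}.
\end{gather*}
In this section, $C$ and $c$ denote positive constants depending only on $N$. The symbol $\Pi$ denotes a power of $L$ whose exponent depends only on $N$, and not on $n$. Only finitely many such powers occur, and we fix $n=n(N)$ so large that each is at most $\tau^{1/32}$. We then take $L$ large, depending on $N$ and $\delta$. All $o(1)$ terms refer to $L\to\infty$.

Introduce the cumulated density, as in \cite{JL}:
\[
M(r,t):=\int_0^rU(\rho,t)\rho^{N-1}d\rho,\qquad M_t=r^{N-1}(U_r-Uv_r)=r^{N-1}e^vw_r .
\]
For large $L$ we have $U_0\le1$ and $m=\int U_0\le L^{N-2}$. The function $M_0:=M(\cdot,0)$ vanishes on $[0,1]$ and satisfies
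\begin{equation}\label{M0}
M_0\le ar^{N-2},\qquad \int_1^\infty r^{1-N}M_0\,dr=1+\delta,\qquad \int_{L^2}^\infty r^{1-N}M_0\,dr=o(1).
\end{equation}
Indeed, the middle integral equals $a\int_0^\infty(\phi(r/L)-\phi(r))\,dr/r=a\ln L$.

\emph{In Sections 5.1--5.3 we assume that $T_{\max}=\infty$.}

\subsection{A bound for the dissipation}
We follow the strategy of \cite{W13}, keeping track of $\tau$ and $t$.

\begin{proposition}\label{prop:diss}
We have $\int_0^T\cD\,dt\le L^N$.
\end{proposition}

\begin{proof}
Set
\[
y(t):=\int_0^t\cD,\qquad H:=\int U\ln U,\qquad Q:=\eps\|\nabla v\|_2^2,\qquad t_0:=\tau^{31}\ge T .
\]
Since $F(0)\le0$ and $\int Uv=\int vv_t+Q$, Lemma~\ref{lem:energy} gives
\begin{equation}\label{y}
y\le-H+\int vv_t+\frac Q2 .
\end{equation}
We estimate the three terms for $t\le2t_0$.

\emph{Step 1: the entropy.} The moment $I:=\int|x|^2U$ satisfies $I'\le2\sqrt{I\cD}$, so $I\le2I(0)+2ty$. Use the inequality $U\ln U\ge U\ln g+U-g$ with $g=(1+I)^{-N/2}e^{-|x|^2/(1+I)}$. For large $L$, this yields
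\begin{equation}\label{H}
-H\le C+\frac N2m\ln(1+I)\le\frac y2+L^{N-1}.
\end{equation}

\emph{Step 2: the term $Q$.} For $\rho>0$, let $\varrho:=(1+r^2/\rho^2)^{-1}$ and $\xi:=\varrho x$. Then $\nabla\!\cdot\xi\le N$ and $|\xi|^2\le\rho^2\varrho$. Since $U\nabla v=\nabla U-U\nabla\ln w$,
\[
\int U\nabla v\cdot\xi\ge-Nm-\rho\sqrt{m\cD}.
\]
On the other hand, $U=v_t-\eps\Delta v$ and $v$ is radial, so
\begin{align*}
\int U\nabla v\cdot\xi&=\int v_t\nabla v\cdot\xi+\frac\eps2\int\bigl((r\varrho)'-(N-1)\varrho\bigr)v_r^2\\
&\le\rho\sqrt{\cD}\Bigl(\int\varrho v_r^2\Bigr)^{1/2}-\frac{(N-2)\eps}2\int\varrho v_r^2 .
\end{align*}
Hence $\eps\int_{|x|<\rho}|\nabla v|^2\le C(m+\tau\rho^2\cD)$.

For the exterior part, note that the integral of $\Gamma_s$ over any sphere is at most $Cs^{-1/2}$. Since $U$ is radial, $e^{s\Delta}U\le Cm\min\{s^{-1/2}r^{1-N},s^{-N/2}\}$. Combine this with $\|e^{s\Delta}U\|_1=m$ and $|\nabla\Gamma_s|\le Cs^{-1/2}\Gamma_{2s}$. Duhamel's formula then gives
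\[
\|\nabla v\|_{L^2(|x|>\rho)}\le C\tau m\int_0^\infty s^{-\frac12}\min\bigl\{s^{-\frac14}\rho^{\frac{1-N}2},s^{-\frac N4}\bigr\}\,ds\le C\tau m\rho^{1-\frac N2}.
\]
Thus $Q\le C(m+\tau\rho^2\cD+\tau m^2\rho^{2-N})$. Optimizing in $\rho$, we obtain
\begin{equation}\label{Q}
Q\le Cm+C\tau m^{4/N}\cD^{1-2/N}.
\end{equation}

\emph{Step 3: the mixed term.} Put $\alpha:=(N+2)/(N+4)$. Nash's inequality, the identity $\|v\|_1=mt$ and Young's inequality give
\begin{equation}\label{mixed}
\int vv_t\le C(\tau Q)^{\frac N{2N+4}}(mt)^{\frac2{N+2}}\cD^{\frac12}\le Q+C\tau m^{\frac4{N+4}}\bigl(t^{\frac4{N+2}}\cD\bigr)^\alpha .
\end{equation}

\emph{Step 4: conclusion.} Suppose that $y(t_0)>L^N$. By \eqref{y}--\eqref{mixed},
\[
y\le\tau^2\bigl(\cD^{1-2/N}+(t_0^{4/5}\cD)^\alpha\bigr)\qquad\text{on }[t_0,2t_0].
\]
Since $y\ge1$ and $1<1/\alpha\le N/(N-2)\le3$, it follows that
\[
y'=\cD\ge\tfrac18\tau^{-6}t_0^{-4/5}y^{1/\alpha}.
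\]
So $y$ becomes infinite within a time $C\tau^6t_0^{4/5}<t_0$, which is impossible.
\end{proof}

\subsection{Formation of a well}
Let $t_1$ be the largest time in $[0,T_1]$ such that $v\le K$ on $\R^N\times[0,t_1]$. We first show that signal diffusion is negligible up to this time.

\begin{lemma}\label{lem:smooth}
On $\R^N\times[0,t_1]$,
\[
|\nabla v|+|\D^2v|\le\tau^{1/8},\qquad w\le\frac2{1+t},\qquad \Delta v\ge-\frac4\gamma .
\]
\end{lemma}

\begin{proof}
We work on an initial interval on which the first inequality holds, and we improve that inequality. The lemma then follows by continuity.

On this interval, $v_t\ge w-N\eps^{7/8}$. By \eqref{sys}, $w_t=\Delta w+\nabla v\cdot\nabla w-wv_t$. Comparison with $\exp(N\eps^{7/8}t)/(1+t)$ gives the bound for $w$. In particular, $U\le2/\gamma$.

Let $k:=1/(1-\eps)$ and $\Psi:=\exp(kv+\eps^{1/2}t)$. Then $1\le\Psi\le2/\gamma$ and
\[
\cL\Psi=\bigl(kU-\eps k^2|\nabla v|^2+\eps^{1/2}\bigr)\Psi\ge kU\Psi .
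\]
Consequently, for constants $A,B\ge0$,
\begin{equation}\label{cmp}
\cL f\le kUf+B\ \text{ and }\ f(0)\le A\qquad\Longrightarrow\qquad f\le(A+Bt)\Psi .
\end{equation}

The field $E:=r^{-N}Mx$ satisfies $|E|\le\Pi$, $\Delta E=\nabla U$ and $E_t=\nabla U-U\nabla v$. Therefore $Z:=E-(1-\eps)\nabla v$ solves
\[
\cL Z=-U\nabla v=kU(Z-E).
\]
Applying \eqref{cmp} to the components of $\pm Z$, we get $|\nabla v|\le\Pi$.

Next, \eqref{Y} can be written as
\[
\cL Y=kU\bigl(Y-U-\tfrac12|\nabla v|^2\bigr)-\eps|\D^2v|^2 .
\]
Applying \eqref{cmp} to $Y$ and to $-Y$ gives $-\Pi\le Y\le2/\gamma$. Hence $-4/\gamma\le\Delta v\le\Pi$. For radial functions, $\|\D^2v\|_\infty\le C\|\Delta v\|_\infty$. We conclude that $|\nabla v|+|\D^2v|\le\Pi<\tau^{1/8}$.
\end{proof}

Put $\theta:=1-e^{-v}$. By Lemma~\ref{lem:smooth}, on $[0,t_1]$ we have
\begin{equation}\label{ode}
\int_0^{t_1}\bigl(|v_t-U|+|\theta_t-w|\bigr)\,dt\le\eps^{3/4}.
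\end{equation}
Multiply the identity $(Me^{-v})_t=r^{N-1}w_r-M\theta_t$ by $r^{1-N}$ and integrate. Since $\int_0^\infty r^{1-N}M\,dr\le\Pi$, we obtain, for $t\le t_1$ and $0\le r_1<r_2\le\infty$,
\begin{equation}\label{id}
\theta(r_1,t)-\theta(r_2,t)=\int_{r_1}^{r_2}r^{1-N}\Bigl(M_0-Me^{-v}-\int_0^tMw\,ds\Bigr)dr+e_0,
\end{equation}
where $|e_0|\le\eps^{1/2}$. We use two consequences. First,
\begin{equation}\label{ida}
\theta(r_1,t)\le\theta(r_2,t)+\int_{r_1}^{r_2}r^{1-N}M_0\,dr+\eps^{1/2}.
\end{equation}
Second, by \eqref{M0} and the monotonicity of $M$ in $r$,
\begin{equation}\label{idb}
M(r,t)\le C\bigl(a+\theta(2r,t)\bigr)r^{N-2}\qquad\text{if }\theta(\cdot,t)\le\tfrac12\text{ on }[r,2r].
\end{equation}

\begin{lemma}\label{lem:reach}
We have $t_1<T_1$, and hence $\max v(\cdot,t_1)=K$.
\end{lemma}

\begin{proof}
Suppose that $t_1=T_1$. We show that the negative terms in \eqref{id} are negligible.

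For $\rho>0$, let $\vartheta(t):=\sup\{\theta(r,s):r\ge\rho,\ s\le t\}$. Assume $\vartheta(t)\le1/2$, and let $r\ge\rho$ and $s\le t$. By \eqref{ode}, $\theta\le v\le\int_0^sU+\eps^{3/4}$. Average this over $[r,2r]$ and bound $M(2r,\cdot)$ by \eqref{idb}. We find $r'\in[r,2r]$ with
\[
\theta(r',s)\le C(a+\vartheta(t))\,t/\rho^2+\eps^{3/4}.
\]
Now \eqref{ida} and \eqref{M0} give $\vartheta(t)\le3a+C_1(a+\vartheta(t))t/\rho^2$, with $C_1=C_1(N)\ge1$. By continuity,
\[
\vartheta(t)\le7a\qquad\text{for }t\le\min\{T_1,\rho^2/(2C_1)\}.
\]

Let $\Lambda:=(\ln L)^3$, so that $a\ln\Lambda=o(1)$. Given $r>0$, take $\rho=r\sqrt{2C_1\Lambda}$. By \eqref{ida} and then \eqref{idb}, for $s\le\min\{T_1,\Lambda r^2\}$,
\[
\sup_{r'\ge r}\theta(r',s)\le Ca\ln\Lambda,\qquad M(r,s)\le C(a\ln\Lambda)\,r^{N-2}.
\]
By \eqref{ode}, the integral of $w(r,\cdot)$ over these times is also at most $Ca\ln\Lambda$.

For later times we use $w\le2/(\Lambda r^2)$, together with
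\begin{equation}\label{masstime}
\int_0^{T_1}M(r,s)\,ds\le(K+1)r^N,
\end{equation}
which follows from \eqref{ode} and $v\le K$. Altogether,
\[
\int_1^{L^2}r^{1-N}\int_0^{T_1}Mw\,ds\,dr\le C\Bigl(a^2\ln^2\Lambda+\frac K\Lambda\Bigr)\ln L=o(1).
\]
By \eqref{masstime}, there is also a time $t\le T_1$ with
\[
\int_1^{L^2}r^{1-N}M(r,t)\,dr\le(K+1)L^4/T_1=o(1).
\]
At this time, \eqref{id} and \eqref{M0} give $\theta(1,t)\ge1+\delta-o(1)$. This contradicts $\theta<1$.
\end{proof}

The well encloses a mass much larger than $\gamma$.

\begin{lemma}\label{lem:seed}
Let $m_0:=2^{-N}\sqrt\gamma/T_1=2^{-N}L^{-4N-5}$. There exist $s_1\le T_1$ and $r_1\in[1/2,L^2+1]$ such that
\[
M(r_1,s_1)\ge m_0,\qquad v(\cdot,s_1)\ge K-4\ \text{ on }[r_1,r_1+\ell].
\]
\end{lemma}

\begin{proof}
Let $v(r_*,t_1)=K$. By \eqref{ida} with $r_2=\infty$ and \eqref{M0}, we have $r_*<L^2$. We claim that $v(\cdot,t_1)\ge K-2$ on some interval $J\subset[1/2,L^2+1]$ of length $\sqrt\gamma$.

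If $r_*\ge1/2$, then $v_r(r_*,t_1)=0$ and $\Delta v\ge-4/\gamma$ give $v_r\ge-4(r-r_*)/\gamma$ for $r\ge r_*$. We take $J=[r_*,r_*+\sqrt\gamma]$. If $r_*<1/2$, then \eqref{ida} gives $\theta(\cdot,t_1)\ge1-2\gamma$ on $[1/2,1]$, because $M_0$ vanishes on $[0,1]$. We take $J=[1/2,1/2+\sqrt\gamma]$.

For each $r\in J$, the function $(v-K+3)_+$ rises from $0$ to at least $1$ during $[0,t_1]$. By \eqref{ode}, $\int_0^{t_1}U\mathbf 1_{\{v\ge K-3\}}\,dt\ge1/2$. Hence, at some time $s_1\le t_1$,
\[
\int_JU\mathbf 1_{\{v\ge K-3\}}\,dr\ge\frac{\sqrt\gamma}{2T_1}.
\]
Let $r_1$ be the largest point of $J$ with $v(r_1,s_1)\ge K-3$. Then $M(r_1,s_1)\ge m_0$. The bound on $[r_1,r_1+\ell]$ follows from $|\nabla v|\le1/\ell$.
\end{proof}

\subsection{Trapping}
After time $t_1$, the estimates of Lemma~\ref{lem:smooth} are no longer available. We rely instead on the function
\[
G:=e^{-\kappa v},\qquad \kappa:=\frac1{1+\eps}.
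\]
It satisfies $e^{-v}\le G\le1$ and
\begin{equation}\label{G}
G_t\le\eps\Delta G-\kappa UG .
\end{equation}
Let $\psi=\psi(r)\ge0$ be smooth, vanish near $r=0$, and be integrable together with its derivatives. Testing \eqref{G} with $\psi\,dr$ gives, for $0\le s\le T$,
\begin{equation}\label{psi}
\kappa\int_s^T\!\!\int_0^\infty UG\psi\,dr\,dt\le\int_0^\infty G(r,s)\psi\,dr+\eps T\bigl\|\psi''-(N-1)(\psi/r)'\bigr\|_{L^1(dr)} .
\end{equation}

We first show that the region where $v$ is large stays bounded.

\begin{lemma}\label{lem:ext}
We have $G\ge1/2$ for $r\ge2R$ and $t\le T$.
\end{lemma}

\begin{proof}
\emph{Step 1: the source.} Take $\psi=r^{1-N}(1-\phi(2r/R))$ in \eqref{psi}. Since $w\le UG$, this gives
\[
\int_0^T\!\!\int_R^\infty wr^{1-N}\,dr\,dt\le CR^{2-N}.
\]
Put $W(t):=\sup_{r\ge R}w(r,t)$, so that $W\le\int_R^\infty w|(\ln w)_r|\,dr$. By the Cauchy--Schwarz inequality, $w\le U$ and Proposition~\ref{prop:diss},
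\[
\int_0^TW\,dt\le C(L^NR^{2-N})^{1/2}\le CL^{-1/2}.
\]

\emph{Step 2: the slope of the signal.} Fix $r\ge1$ and $t\le T$, and put
\[
A:=-\eps r^{N-1}v_r(r)-\int_r^{r+\ell}|v_t|\rho^{N-1}d\rho .
\]
Suppose that $A>0$. Since $\eps(r^{N-1}v_r)_r\le r^{N-1}|v_t|$, we have $v_r\le-A/(\eps(2r)^{N-1})$ on $[r,r+\ell]$. As $v\ge0$, this implies
\[
\int_r^{r+\ell}v\rho^{N-1}d\rho\ge2^{-N}A\ell^2/\eps .
\]
But $\|v\|_1\le mT$, so $A\le C\eps mT\ell^{-2}$. In all cases, therefore,
\[
-\eps v_r\le b(t):=C\bigl(\eps^{3/4}mT+\ell^{1/2}\|v_t\|_2\bigr)\qquad(r\ge1).
\]
By Proposition~\ref{prop:diss} and the choice of $n$, we have $\int_0^Tb\le1$.

\emph{Step 3: comparison.} The function $\theta=1-e^{-v}$ solves
\[
\theta_t=\eps\Delta\theta+\eps v_r\theta_r+w .
\]
Since $\phi'\le0$, the function
\[
\bar\theta:=\phi(r/R)+\int_0^t\Bigl(W+\frac{Cb}R+\frac{C\eps}{R^2}\Bigr)ds
\]
is a supersolution in $\{r>R\}$. It dominates $\theta$ at $r=R$ and at $t=0$. Hence $\theta\le\bar\theta=o(1)$ for $r\ge2R$ and $t\le T$, and so $G\ge1-\theta\ge1/2$ there.
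\end{proof}

The exponent $\kappa$ was chosen to produce an exact cancellation in the next proof.

\begin{proposition}\label{prop:trap}
We have $M(3R,t)\ge m_0/2$ for all $t\in[s_1,T]$.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, equal to $0$ for $r\le r_1$ and to $1$ for $r\ge r_1+\ell$, with $|\chi^{(j)}|\le C\ell^{-j}$ for $j\le3$. By Lemma~\ref{lem:seed} and $\eps K\le1$, we have $G(\cdot,s_1)\le C\gamma$ on the support of $\chi'$. So \eqref{psi} with $\psi=\chi'$ gives
\begin{equation}\label{leak}
\int_{s_1}^T\!\!\int_0^\infty UG\chi'\,dr\,dt\le C\gamma+C\eps T\ell^{-2}\le C\gamma .
\end{equation}

Define
\[
P(M):=(m_0-M)_+^2,\qquad \omega:=r^{1-N}\chi,\qquad \omega_1:=\omega'-\frac{N-1}r\,\omega,
\]
and
\[
\mathcal J(t):=\int_0^\infty P(M)\,G\,\omega\,dr .
\]
By Lemma~\ref{lem:seed}, $\mathcal J(s_1)=0$. By \eqref{G} and the equation for $M$,
\[
\mathcal J'\le\int_0^\infty P'(M)\,G\,(U_r-Uv_r)\,\chi\,dr+\eps\int_0^\infty P(M)\,\omega\,\Delta G\,dr .
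\]
Integrate the last term by parts, using $M_r=r^{N-1}U$ and $G_r=-\kappa Gv_r$. It becomes
\[
\eps\kappa\int_0^\infty P'(M)\,GUv_r\,\chi\,dr+\eps\int_0^\infty G\bigl(P'(M)M_r\,\omega_1+P(M)\,\omega_1'\bigr)dr .
\]
Since $\int|P'(M)|M_r\,dr\le m_0^2$, the second of these terms is at most $C\eps m_0^2/\ell$.

Because $1-\eps\kappa=\kappa$, the remaining terms combine into a derivative:
\[
G\bigl(U_r-(1-\eps\kappa)Uv_r\bigr)=(UG)_r .
\]
We integrate by parts once more. Since $P''\ge0$, $M_r\ge0$ and $-2m_0\le P'\le0$,
\begin{align*}
\mathcal J'&\le-\int_0^\infty UG\bigl(P''(M)M_r\,\chi+P'(M)\chi'\bigr)dr+\frac{C\eps m_0^2}\ell\\
&\le2m_0\int_0^\infty UG\chi'\,dr+\frac{C\eps m_0^2}\ell .
\end{align*}
With \eqref{leak}, this yields $\mathcal J\le Cm_0\gamma$ on $[s_1,T]$.

On $[2R,3R]$ we have $\chi=1$ and, by Lemma~\ref{lem:ext}, $G\ge1/2$. Hence $\mathcal J\ge cR^{2-N}(m_0-M(3R,t))_+^2$, and therefore
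\[
\Bigl(1-\frac{M(3R,t)}{m_0}\Bigr)_+^2\le\frac{C\gamma R^{N-2}}{m_0}\le CL^{-3}.
\]
For large $L$, this proves the assertion.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(ii)]
Suppose that $T_{\max}=\infty$. Test $v_t=\eps\Delta v+U$ with $\phi(|x|/(3R))$. By Proposition~\ref{prop:trap},
\[
\int_{|x|<6R}v(x,T)\,dx\ge c\,m_0(T-T_1)-C\eps mT^2\ge\frac c2\,m_0T .
\]
On the other hand, Proposition~\ref{prop:diss} gives $\|v(T)\|_2^2\le T\int_0^T\|v_t\|_2^2\le TL^N$. The same integral is therefore at most $CR^{N/2}(TL^N)^{1/2}$. Consequently,
\[
L^{17N}=T\le CR^NL^Nm_0^{-2}\le CL^{13N+10}.
\]
This is false for $N\ge3$ and large $L$. Hence $T_{\max}<\infty$.

It remains to check the size of the datum. We have
\begin{equation}\label{maj}
U_0\le\overline U_0:=(N-2)\,a\min\{1,|x|^{-2}\}\mathbf 1_{\{|x|\le2L\}} .
\end{equation}
The function $\overline U_0$ is radially nonincreasing, so $\|e^{s\Delta}U_0\|_\infty\le e^{s\Delta}\overline U_0(0)$. Therefore
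\[
\cK_\tau(u_0)\le\int_0^\infty e^{s\Delta}\overline U_0(0)\,ds=a\Bigl(\frac12+\ln(2L)\Bigr)\le1+2\delta .
\]
Finally, $\||x|^{-2}\|_{\cB}=1/(2N-4)$, so $\|u_0\|_{\cB}\le a\tau/2\le n\tau/\ln\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
\emph{Lower bounds.} For $\tau\ge2$, the definitions and the monotonicity of $\|e^{t\Delta}u_0\|_\infty$ give
\[
\frac{\|u_0\|_{\cB}}{2\tau}\le\cK_\tau(u_0)\le\frac{\ln\tau}\tau\|u_0\|_{\cB}.
\]
By Theorem~\ref{thm:crit}(i), the solution is global if $\|u_0\|_{\cB}\le(1-\delta)\tau/\ln\tau$ and $\tau$ is large. This proves both lower bounds for $\mathcal R_{\cB}$. Fourier inversion gives $\|u_0\|_{\cB}\le C\|u_0\|_{\PM}$, which proves the lower bound for $\mathcal R_{\PM}$.

The left inequality above and Theorem~\ref{thm:crit}(i), with $\delta=1/2$, also provide $c_N>0$ such that $\cK_\tau(u_0)\le c_N$ alone ensures global existence. Let $u_0^*$ be the symmetric decreasing rearrangement of $u_0$. The Hardy--Littlewood inequality gives $\|e^{s\Delta}u_0\|_\infty\le\int\Gamma_su_0^*$. Moreover,
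\[
\int_{t/\tau}^t\Gamma_s(x)\,ds\le C\min\bigl\{(t/\tau)^{1-N/2},\ |x|^{2-N},\ t|x|^{-N}\bigr\}.
\]
The right-hand side has norm at most $C(\ln\tau)^{1-1/q}$ in $L^{N/(N-2),q'}$. H\"older's inequality in Lorentz spaces now gives
\[
\cK_\tau(u_0)\le C\tau^{-1}(\ln\tau)^{1-1/q}\|u_0\|_{L^{N/2,q}},
\]
which proves the remaining lower bound.

\emph{Upper bounds.} Take the datum \eqref{datum} with $\delta=1/2$. Its $\cB$-norm was estimated in Theorem~\ref{thm:crit}(ii). By \eqref{maj},
\[
\|u_0\|_{L^{N/2,q}}\le C\tau a(\ln L)^{1/q}\le C\tau(\ln\tau)^{1/q-1}.
\]
The Fourier transform of $|x|^{-2}\phi(|x|)$ is the convolution of $c|\xi|^{2-N}$ with a Schwartz function, so it is bounded by $C|\xi|^{2-N}$. By scale invariance, $|x|^{-2}\phi(|x|/L)$ has the same $\PM$-norm. Hence $\|u_0\|_{\PM}\le C\tau a\le C\tau/\ln\tau$.
\end{proof}

\end{document}
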